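\documentclass[10pt]{amsart}
\title[Genuine mod $p$ representations of $p$-adic $\widetilde{SL}_2$]{A short proof of the classification of the irreducible genuine mod $p$ representations of $p$-adic $\widetilde{SL}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OF}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\It}{\widetilde{I}}
\newcommand{\Bbt}{\widetilde{\overline{B}}}
\newcommand{\ub}{\bar{u}}
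\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rr}{\vec{r}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field with $p$ odd. Peskin proved that an irreducible admissible genuine mod $p$ representation of the metaplectic cover of $SL_2(F)$ is either a principal series representation, in which case all of its spherical Hecke eigenvalues are nonzero, or is supercuspidal, in which case all of them vanish. We deduce this theorem from one quadratic relation and a universal property of principal series representations, both proved directly. No Satake transform, structure theorem for Hecke algebras, or change-of-weight map is needed. We also show that the admissibility hypothesis can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

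\section{Introduction}

\subsection{Context}
Barthel and Livn\'e \cite{BL} sorted the irreducible mod $p$ representations of $GL_2(F)$ with a central character according to the eigenvalues of a spherical Hecke operator. Nonzero eigenvalues account for the subquotients of principal series representations, and the eigenvalue zero accounts for the rest. Their picture was carried over to $SL_2(F)$ by Abdellatif \cite{Abd} and, for admissible representations, to $GL_n(F)$ by Herzig \cite{HerGLn} and to all connected reductive groups by Abe, Henniart, Herzig, and Vign\'eras \cite{AHHV}.

For the metaplectic group $\Gt = \widetilde{SL}_2(F)$ the corresponding theorem is due to Peskin \cite{Pes}, whose proof follows Herzig's strategy. She computes a Satake transform by comparing the Cartan and Iwasawa decompositions of the cover, and uses it to describe the Hecke bimodules attached to pairs of weights. She then compares compact and parabolic induction for weights of dimension greater than one, and reaches the one-dimensional weight by a change-of-weight isomorphism. Kozio{\l} and Peskin \cite{KP} generalized the classification to $\widetilde{Sp}_{2n}(F)$. For the cover of $GL_2(\mathbb{Q}_p)$, Witthaus \cite{Wit} obtained a complete classification, including the supersingular representations, by determining the simple modules of the pro-$p$ Iwahori Hecke algebra.

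Our aim is to give a proof of Peskin's theorem which needs none of this structure theory. Apart from the basic formalism of smooth representations, we assume only the standard properties of the cover (\S\ref{sss:cover}) and the description of the irreducible representations of $SL_2(\mathbb{F}_q)$ in characteristic $p$ (\S\ref{ss:weights}). From \cite{Pes} we take only definitions.

\subsection{Main Results}
Let $E$ be an algebraically closed field of characteristic $p \neq 2$. The irreducible genuine $E$-representations, or \emph{weights}, of a maximal compact subgroup of $\Gt$ are indexed by vectors $\rr \in \{0,\dots,p-1\}^f$, where $f$ is the residue degree of $F$. The compact induction of each weight carries a Hecke operator $\cT$. A pair $(\rr,\lambda)$ with $\lambda \in E$ is a \emph{parameter} of an irreducible representation $\pi$ if the cokernel of $\cT-\lambda$ maps onto $\pi$. The parameter is \emph{supersingular} if $\lambda = 0$. The following statement is \cite[Theorem 6.9]{Pes}.

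\begin{thmintro}[Theorem \ref{thm:main}]
Every genuine principal series representation of $\Gt$ is irreducible and admissible. Every smooth irreducible admissible genuine $E$-representation $\pi$ of $\Gt$ has a parameter with respect to each maximal compact subgroup, and exactly one of the following holds:
\begin{enumerate}
\item no parameter of $\pi$ is supersingular, and $\pi$ is a principal series representation;
\item every parameter of $\pi$ is supersingular, and $\pi$ is supercuspidal.
\end{enumerate}
\end{thmintro}

The proof also identifies the cokernel of $\cT-\lambda$ for every $\lambda \neq 0$ (Theorem \ref{thm:ps}). A short additional argument, modelled on \cite[Proposition 32]{BL}, answers the question in \cite[Remark 6.10 (1)]{Pes}: the theorem remains true without the assumption that $\pi$ is admissible (Proposition \ref{prop:noadm}).

\subsection{Plan of the paper}
Sections \ref{sec:prelim} and \ref{sec:weights} fix notation and define the parameters. The argument takes place in the space of vectors fixed by the pro-$p$ Iwahori subgroup, where we use two operators $A$ and $S$, each a sum of $q = p^f$ group elements, and their product $\cU = AS$. There are three steps.

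\begin{enumerate}
\item \textit{A quadratic relation} (\S\ref{sec:hecke}). On a highest weight vector, $\cT$ acts as $\cU+S$ if the weight is one-dimensional and as $\cU$ otherwise. In the first case $S^2$ kills the vector, because a nontrivial character of $\mathbb{F}_q^\times$ sums to zero. In both cases, therefore, $\cU$ turns an eigenvector of $\cT$ with nonzero eigenvalue into an eigenvector of $\cU$. This is the only point at which $\Gt$ behaves differently from $SL_2(F)$. The same cancellation occurs in Peskin's evaluation of the Satake transform \cite[\S4.4]{Pes}, and quadratic relations of this kind are familiar from the Iwahori Hecke algebras of metaplectic groups \cite{GS,PesThesis,Wit}.

\item \textit{A universal property} (\S\ref{ss:universal}). A principal series representation is the universal representation generated by such an eigenvector of $\cU$. For linear groups this fact and the idea of its proof go back to Schneider and Stuhler \cite[Proposition 11, p.~80]{SS}; they were developed by Vign\'eras \cite{Vig}, Herzig \cite[\S3]{HerGLn}, and Ollivier \cite[\S4]{Oll}, whose formulation is the closest to ours. We give the proof for $\Gt$ in full. It involves neither weights nor the cocycle.

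\item \textit{Evaluation at two points} (\S\ref{ss:psweights}). A highest weight vector in a principal series representation is determined by two of its values. This yields irreducibility and the Hecke eigenvalue together.
\end{enumerate}

The classification follows at once in \S\ref{sec:proof}. The saving over \cite{Pes} comes from using (1) to bring every weight within reach of (2), so that two compact inductions never have to be compared.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic definitions}

\subsubsection{The base field and the coefficient field}
Let $F$ be a finite extension of $\mathbb{Q}_p$, $p \neq 2$, with ring of integers $\OF$, maximal ideal $\pp = \varpi\OF$, and residue field $\kk$ of order $q = p^f$. The quadratic Hilbert symbol $(\cdot,\cdot)_F$ is symmetric and bimultiplicative. It is trivial on $\OF^\times \times \OF^\times$, and $a \mapsto (a,\varpi)_F$ is the inflation to $\OF^\times$ of the nontrivial quadratic character of $\kk^\times$. We fix an algebraically closed field $E$ of characteristic $p$ and an embedding $\kk \hookrightarrow E$.

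\subsubsection{The covering group}\label{sss:cover}
Let $G = SL_2(F)$ and $K = SL_2(\OF)$, and let $\Gt$ be the metaplectic central extension of $G$ by $\mu_2$. We write $\Kt$, $\Tt$, and $\Bbt$ for the preimages of $K$, the diagonal torus, and the lower triangular Borel subgroup. The following facts are standard (\cite{Kub}, \cite[\S0.1]{KazPat}).

\begin{enumerate}
\item The cover splits over $K$, with open image $K^*$, so that $\Kt = \mu_2 \times K^*$. It also splits over the upper and lower unipotent subgroups. We denote by $u(x), \ub(x) \in \Gt$ the resulting lifts of
$\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$.
\item For $x \in F^\times$, put $w(x) = u(x)\ub(-x^{-1})u(x)$ and $h(x) = w(x)w(1)^{-1}$. These elements lie over
$\left(\begin{smallmatrix}0&x\\-x^{-1}&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}x&0\\0&x^{-1}\end{smallmatrix}\right)$. We have $h(xy) = (x,y)_F\,h(x)h(y)$, or equivalently
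\begin{equation}\label{eq:steinberg}
w(xy) = (x,y)_F\, h(x)\, w(y).
\end{equation}
\item The conjugation action of $GL_2(F)$ on $G$ lifts to an action on $\Gt$ by topological automorphisms.
\end{enumerate}

Our $u(x)$, $w(x)$, $h(x)$ are the elements $\tilde u(x)$, $\tilde w(x)$, $\tilde h(x)$ of \cite{Pes}. We set
\[
w = w(1), \qquad t = h(\varpi), \qquad s = wt, \qquad
\alpha = \left(\begin{smallmatrix}1&0\\0&\varpi\end{smallmatrix}\right) \in GL_2(F).
\]
By (2), the group $\Tt = \mu_2 \times h(\OF^\times) \times t^{\ZZ}$ is abelian. Every maximal compact subgroup of $\Gt$ is conjugate to $\Kt$ or to $\Kt' = \alpha\Kt\alpha^{-1}$.

\subsubsection{Uniqueness of splittings}\label{sss:unique}
A group in which every element is a square has no nontrivial homomorphism to $\mu_2$, so the cover has at most one splitting over it. This applies to the unipotent subgroups above and to all pro-$p$ subgroups of $G$. Hence $K^*$ contains $u(\OF)$ and $\ub(\OF)$, and with them $w$ and $h(\OF^\times)$. For the same reason, conjugates of $u(x)$ and $\ub(x)$ may be computed in $G$:
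\begin{gather*}
t\,u(x)\,t^{-1} = u(\varpi^2x), \qquad t^{-1}\ub(x)\,t = \ub(\varpi^2x),\\
w^{-1}\ub(x)\,w = u(-x), \qquad s\,u(x)\,s^{-1} = \ub(-\varpi^2x).
\end{gather*}

\subsubsection{Conventions on representations}\label{sss:conv}
Representations are smooth and have coefficients in $E$. Representations and characters of groups containing $\mu_2$ are always \emph{genuine}, meaning that $\mu_2$ acts through its nontrivial character. Recall that a nonzero representation of a pro-$p$ group has a nonzero fixed vector.

In particular $h(1+\pp)$ acts trivially on an irreducible representation of $\Tt$. Since $\Tt/h(1+\pp)$ is a finitely generated abelian group, such a representation is a character $\chi$, by the Nullstellensatz. We inflate $\chi$ to $\Bbt = \Tt\,\ub(F)$. The \emph{principal series representation} $\Ind\chi$ consists of the locally constant functions $\psi\colon \Gt \to E$ with $\psi(bg) = \chi(b)\psi(g)$ for $b \in \Bbt$, and $\Gt$ acts by right translation. An irreducible representation of $\Gt$ is \emph{supercuspidal} if it is not a subquotient of any $\Ind\chi$.

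\subsection{Subgroups and decompositions of $\Gt$}
Let $I_1 \subset K^*$ be the pro-$p$ group of elements which are upper unipotent modulo $\pp$. It equals $\ub(\pp)\,h(1+\pp)\,u(\OF)$, with the factors in any order. The preimage of the Iwahori subgroup is $\It = \mu_2\,h(\OF^\times)\,I_1$. The Iwasawa and Bruhat decompositions of $G$ give
\begin{equation}\label{eq:decomp}
\Gt = \Bbt K^* = K^*\Bbt = \Bbt I_1 \amalg \Bbt w I_1, \qquad \Bbt I_1 = \Bbt\,u(\OF).
\end{equation}
For $n \geq 1$, let $\Gamma_n \subset K^*$ be the subgroup of elements whose upper right entry lies in $\pp^{2n}$, and let $R_n$ be a set of representatives for $K^*/\Gamma_n$. Note that $t^{-n}\Gamma_nt^n \subset \It$. The second column identifies $K^*/\Gamma_1$ with $\PP^1(\OF/\pp^2)$, so we may take
\begin{equation}\label{eq:R1}
R_1 = \{u(x) : x \in \OF/\pp^2\} \amalg \{\ub(y)w : y \in \pp/\pp^2\}.
\end{equation}

\section{Weights and parameters}\label{sec:weights}

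\subsection{Weights of $\Kt$}\label{ss:weights}
A \emph{weight} is an irreducible representation of $\Kt$. Every nonzero representation of $\Gt$ contains one, since each vector generates a finite-dimensional representation of $\Kt$. On a weight, $K^*$ acts through $SL_2(\kk)$, so the weights are the genuine extensions of the representations
\[
\sigma_{\rr} = \bigotimes_{i=0}^{f-1}(\mathrm{Sym}^{r_i}E^2)^{\mathrm{Fr}^i}, \qquad \rr \in \{0,\dots,p-1\}^f.
\]
Let $v = v_{\rr}$ be the highest weight monomial of $\sigma_{\rr}$, and let $\ell = \ell_{\rr}$ be the linear form giving the coefficient of $v$ in the monomial basis. We use the following well-known fact (see \cite{BL} or \cite[Lemma 2.5]{HerSat}): \emph{the $u(\OF)$-fixed vectors of $\sigma_{\rr}$ are the multiples of $v$, and the $\ub(\OF)$-invariant linear forms on $\sigma_{\rr}$ are the multiples of $\ell$.}

For $a \in \OF^\times$ we have $h(a)v = \delta_{\rr}(a)v$ and $\ell\circ h(a) = \delta_{\rr}(a)\ell$, where $\delta_{\rr}(a) = \bar a^{\sum r_ip^i}$. Since $w^{\pm1}$ sends $v$ to a multiple of the lowest weight monomial,
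\begin{equation}\label{eq:eps}
\epsilon := \ell(wv) = \ell(w^{-1}v) =
\begin{cases} 1 & \text{if } \rr = \vec 0,\\ 0 & \text{otherwise.}\end{cases}
\end{equation}

\subsection{Cokernel modules}\label{ss:coker}
Let $M_{\rr} = \ind_{\Kt}^{\Gt}\sigma_{\rr}$ be the compact induction. For $g \in \Gt$ and $v' \in \sigma_{\rr}$, let $[g,v'] \in M_{\rr}$ be the function supported on $\Kt g^{-1}$ with value $v'$ at $g^{-1}$. Thus $g'[g,v'] = [g'g,v']$, and $[gk,v'] = [g,kv']$ for $k \in \Kt$. The vector
\[
e = [1,v]
\]
is fixed by $I_1$ and generates $M_{\rr}$. The Hecke operator is defined by
\begin{equation}\label{eq:T}
\cT[g,v'] = \sum_{k \in K^*/\Gamma_1} \ell(k^{-1}v')\,[gkt,v].
\end{equation}
To see that this makes sense, write $\gamma \in \Gamma_1$ as $\ub(c)h(a)u(b)$ with $c \in \OF$, $a \in \OF^\times$, $b \in \pp^2$. Then $\ell\circ\gamma^{-1} = \delta_{\rr}(a)^{-1}\ell$ and $[\gamma t,v] = \delta_{\rr}(a)[t,v]$, so each summand depends only on $k\Gamma_1$. Translating $k$ shows that \eqref{eq:T} respects the relation $[gk,v'] = [g,kv']$. Hence $\cT$ is a $\Gt$-endomorphism of $M_{\rr}$. It corresponds to the function supported on $\Kt t^{-1}\Kt$ whose value at $t^{-1}$ is the projector $v' \mapsto \ell(v')v$, so it is the operator $\cT_1^{\rr}$ of \cite[\S4.4]{Pes}.

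For $\lambda \in E$, the \emph{cokernel module} is $\pi(\rr,\lambda) = M_{\rr}/(\cT-\lambda)M_{\rr}$. An irreducible representation $\pi$ has the \emph{parameter} $(\rr,\lambda)$ \emph{with respect to $\Kt$} if it is a quotient of $\pi(\rr,\lambda)$. Equivalently, $\lambda$ is an eigenvalue of $\Phi \mapsto \Phi\circ\cT$ on
\[
\Hom_{\Gt}(M_{\rr},\pi) = \Hom_{\Kt}(\sigma_{\rr},\pi).
\]
The parameter is \emph{supersingular} if $\lambda = 0$.

Weights and Hecke operators for the other maximal compact subgroups are defined by transport of structure. Conjugation by $\Gt$ does not change the parameters, so only $\Kt'$ has to be considered. Writing $\pi^\alpha(g) = \pi(\alpha^{-1}g\alpha)$, the cokernel modules for $\Kt'$ are $\pi'(\rr,\lambda) = \pi(\rr,\lambda)^\alpha$. Thus the parameters of $\pi^\alpha$ with respect to $\Kt'$ are those of $\pi$ with respect to $\Kt$.

We can now state the classification, which is proved in \S\ref{sec:proof}.

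\begin{thm}[Peskin]\label{thm:main}
Every genuine principal series representation of $\Gt$ is irreducible and admissible. Every smooth irreducible admissible genuine $E$-representation $\pi$ of $\Gt$ has a parameter with respect to each maximal compact subgroup, and exactly one of the following holds:
\begin{enumerate}
\item no parameter of $\pi$ is supersingular, and $\pi$ is a principal series representation;
\item every parameter of $\pi$ is supersingular, and $\pi$ is supercuspidal.
\end{enumerate}
\end{thm}

\section{The Hecke action on $I_1$-fixed vectors}\label{sec:hecke}

\subsection{A quadratic relation}
Let $\pi$ be a representation of $\Gt$. For $\xi \in \pi^{I_1}$, put
\[
A\xi = \sum_{x \in \OF/\pp} u(x)w^{-1}\xi, \qquad S\xi = \sum_{y \in \pp/\pp^2} \ub(y)s\xi.
\]
These are the sums $\sum kg\xi$ over $k \in I_1/(I_1\cap gI_1g^{-1})$ for $g = w^{-1}$ and $g = s$; by \S\ref{sss:unique}, the intersections may be computed in $G$. So $A$ and $S$ are endomorphisms of $\pi^{I_1}$. They commute with all $\Gt$-linear maps. Let $\cU = AS$. Since $u(x)w^{-1}\ub(y)s = u(x-y)t$, we have, first for $n = 1$ and then for all $n \geq 0$,
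\begin{equation}\label{eq:U}
\cU^n\xi = \sum_{x \in \OF/\pp^{2n}} u(x)t^n\xi.
\end{equation}
This formula shows that $\cU$ commutes with $h(\OF^\times)$.

\begin{lem}\label{lem:quad}
Suppose that $\xi \in \pi^{I_1}$ satisfies $h(a)\xi = \delta(\bar a)\xi$ for all $a \in \OF^\times$, where $\delta$ is a character of $\kk^\times$. Then
\[
S^2\xi = \pm\Big(\sum_{a \in \kk^\times}(a,\varpi)_F\,\delta(a)\Big)S\xi.
\]
In particular, $S^2\xi = 0$ if $\delta$ is trivial.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
The vector $s\xi$ is fixed by $s\,\ub(\pp)s^{-1} = u(\pp^{-1})$. For $a \in \OF^\times$, the definition of $w(a/\varpi)$ and \eqref{eq:steinberg} give
\[
\ub(-\varpi/a) = u(-a/\varpi)\cdot(a,\varpi)_F\,h(a)\,w(1/\varpi)\cdot u(-a/\varpi).
\]
The element $w(1/\varpi)s$ lies in $\mu_2\,h(-1)$, so it acts on $\xi$ by a sign. Therefore, with $a$ running over representatives of $\kk^\times$,
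\[
S\xi = s\xi \pm \sum_a (a,\varpi)_F\,\delta(\bar a)\,u(-a/\varpi)\xi.
\]
Now $S = sN$, where $N = \sum_{x \in \pp^{-1}/\OF}u(x)$ is defined on all $u(\OF)$-fixed vectors. We have $Ns\xi = q\,s\xi = 0$ and $Nu(-a/\varpi)\xi = N\xi$. Applying $sN$ to the last display proves the lemma.
\end{proof}

\subsection{Formula for the Hecke action}
Evaluate \eqref{eq:T} at $e$ using the representatives \eqref{eq:R1}. The coefficient $\ell(k^{-1}v)$ is $1$ for $k = u(x)$, and is $\ell(w^{-1}v) = \epsilon$ for $k = \ub(y)w$. Hence
\begin{equation}\label{eq:TU}
\cT e = \cU e + \epsilon Se.
\end{equation}

Let $\chi$ be a character of $\Tt$. In keeping with the terminology of \cite{Eme}, we call a vector $\xi$ in a representation of $\Gt$ \emph{$\chi$-ordinary} if it is fixed by $I_1$ and
\[
\cU\xi = \chi(t)\xi, \qquad h(a)\xi = \chi(h(a))\xi \quad\text{for all } a \in \OF^\times.
\]
For $\lambda \in E^\times$, let $\chi_{\rr,\lambda}$ be the genuine character of $\Tt$ with $t \mapsto \lambda$ and $h(a) \mapsto \delta_{\rr}(a)$ for $a \in \OF^\times$.

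\begin{cor}\label{cor:ord}
If $\lambda \neq 0$, then $\pi(\rr,\lambda)$ is generated by a $\chi_{\rr,\lambda}$-ordinary vector.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:ord}]
Let $\bar e$ be the image of $e$ in $\pi(\rr,\lambda)$, and put $\xi = \cU\bar e$. Then $\xi$ is fixed by $I_1$, and $h(\OF^\times)$ acts on it by $\delta_{\rr}$. By \eqref{eq:TU},
\[
\lambda\bar e = \xi + \epsilon S\bar e.
\]
Either $\epsilon = 0$ or $\delta_{\rr}$ is trivial, so $\epsilon S^2\bar e = 0$ by Lemma \ref{lem:quad}. Applying $S$ therefore gives $\lambda S\bar e = S\xi$. Applying $A$ to this gives $\lambda\xi = \cU\xi$, so $\xi$ is $\chi_{\rr,\lambda}$-ordinary. Finally $\lambda^2\bar e = \lambda\xi + \epsilon S\xi$, so $\xi$ generates $\pi(\rr,\lambda)$.
\end{proof}

\section{Nonsupercuspidal representations of $\Gt$}

Fix a character $\chi$ of $\Tt$ and put $\lambda = \chi(t) \in E^\times$.

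\subsection{A universal property of principal series representations}\label{ss:universal}
Since $\chi$ is trivial on the pro-$p$ group $\Bbt\cap I_1$, there is a unique $I_1$-fixed function $\phi \in \Ind\chi$ with support $\Bbt I_1 = \Bbt\,u(\OF)$ and $\phi(1) = 1$. By uniqueness, $h(a)\phi = \chi(h(a))\phi$ for $a \in \OF^\times$. The translate $t^n\phi$ has support $\Bbt\,u(\pp^{2n})$ and equals $\lambda^n$ on $u(\pp^{2n})$. As the cosets of $\pp^2$ partition $\OF$, formula \eqref{eq:U} gives $\cU\phi = \lambda\phi$. So $\phi$ is $\chi$-ordinary.

\begin{prop}\label{prop:univ}
\begin{enumerate}
\item $\Ind\chi$ is admissible and is generated by $\phi$.
\item If $\xi$ is a $\chi$-ordinary vector in a representation $\pi$ of $\Gt$, then there is a $\Gt$-linear map $\Ind\chi \to \pi$ sending $\phi$ to $\xi$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:univ}]
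If $\eta$ is any $\chi$-ordinary vector, then $\It$ preserves $E\eta$, and so $\Gamma_n$ preserves $E\,t^n\eta$ for all $n \geq 1$. We use this in both parts.

(1) Let $K_{2n} \subset \Gamma_n$ be the kernel of $K^* \to SL_2(\OF/\pp^{2n})$. Being pro-$p$, it fixes $t^n\phi$. Being normal in $K^*$, it fixes each of the functions
\begin{equation}\label{eq:basis}
kt^n\phi, \qquad k \in R_n.
\end{equation}
The first row of a matrix identifies $\Bbt\backslash\Gt/K_{2n}$ with $\PP^1(\OF/\pp^{2n})$. The group $K^*$ acts transitively on this set, and the support of $t^n\phi$ is the point $[1:0]$, whose stabilizer is $\Gamma_n$. So the supports of the functions \eqref{eq:basis} are exactly the double cosets $\Bbt gK_{2n}$, each occurring once. These functions therefore form a basis of $(\Ind\chi)^{K_{2n}}$. As $n$ is arbitrary, (1) follows.

(2) For a $\chi$-ordinary vector $\eta$ and $n \geq 1$, let $V_n(\eta)$ be the span of $\Kt t^n\eta$. It is spanned by the vectors $kt^n\eta$ with $k \in R_n$. The identity
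\[
\lambda\,t^n\eta = t^n\cU\eta = \sum_{x \in \OF/\pp^2}u(\varpi^{2n}x)\,t^{n+1}\eta
\]
shows that $V_n(\eta) \subset V_{n+1}(\eta)$.

We claim that $V(\eta) = \bigcup_nV_n(\eta)$ is the $\Gt$-representation generated by $\eta$. It suffices to show that $g\eta \in V(\eta)$ for each $g \in \Gt$. By \eqref{eq:decomp}, the compact set $g\,u(\OF)$ is covered by finitely many open cosets $\Kt\,t^{m_i}\ub(y_i)$, with $m_i \in \ZZ$ and $y_i \in F$. Choose $n \geq 1$ such that $n+m_i \geq 1$ and $\varpi^{2n}y_i \in \pp$ for all $i$. Then each $\ub(y_i)$ fixes $t^n\eta$. Hence every term of
\[
\lambda^ng\eta = \sum_{x \in \OF/\pp^{2n}}g\,u(x)\,t^n\eta
\]
lies in one of the sets $\Kt\,t^{n+m_i}\eta \subset V(\eta)$. This proves the claim.

Now take $\eta = (\phi,\xi) \in (\Ind\chi)\oplus\pi$. The first projection $V(\eta) \to \Ind\chi$ is surjective by (1). It is injective on each $V_n(\eta)$, because it sends the spanning family $(kt^n\eta)_{k \in R_n}$ to the linearly independent family \eqref{eq:basis}. So it is an isomorphism, and its inverse followed by the second projection is the required map.
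\end{proof}

\subsection{Weight spaces of principal series representations}\label{ss:psweights}

\begin{prop}\label{prop:weights}
The space $\Hom_{\Gt}(M_{\rr},\Ind\chi)$ is one-dimensional if $\chi = \chi_{\rr,\lambda}$ and is zero otherwise. Each nonzero element $\Phi$ of it is surjective and satisfies $\Phi\circ\cT = \lambda\Phi$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
By Frobenius reciprocity and \eqref{eq:decomp}, sending $\Phi$ to the form $v' \mapsto \Phi([1,v'])(1)$ identifies this space with $\Hom_{\Bbt\cap\Kt}(\sigma_{\rr},\chi)$. By \S\ref{ss:weights}, the latter is $E\ell$ if $\chi\circ h = \delta_{\rr}$ on $\OF^\times$, and is zero otherwise.

In the first case, let $\Phi$ correspond to $\ell$ and put $\psi = \Phi(e)$. Then $\psi(1) = 1$ and $\psi(w) = \epsilon$, while $\phi(1) = 1$ and $\phi(w) = 0$. We also have
\[
(S\phi)(1) = \sum_{y \in \pp/\pp^2}\phi(\ub(y)s) = q\,\phi(s) = 0,
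\]
and $S\phi \neq 0$ because $AS\phi = \lambda\phi$. By \eqref{eq:decomp}, an $I_1$-fixed function in $\Ind\chi$ is determined by its values at $1$ and $w$. Hence $(S\phi)(w) \neq 0$, and
\[
\psi = \phi + \epsilon\,b\,S\phi, \qquad\text{where } b = (S\phi)(w)^{-1}.
\]
Lemma \ref{lem:quad} gives $\epsilon S^2\phi = 0$. Therefore $S\psi = S\phi$ and $\cU\psi = \lambda\phi$. So the image of $\Phi$ contains $\phi$, and $\Phi$ is surjective by Proposition \ref{prop:univ} (1). Finally, $\Phi\circ\cT$ is a scalar multiple of $\Phi$, and by \eqref{eq:TU} the scalar is
\[
\Phi(\cT e)(1) = (\lambda\phi + \epsilon S\phi)(1) = \lambda. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:ps}
\begin{enumerate}
\item For every character $\chi$ of $\Tt$, the representation $\Ind\chi$ is irreducible. Its parameters with respect to $\Kt$ are the pairs $(\rr,\chi(t))$ such that $\chi\circ h = \delta_{\rr}$ on $\OF^\times$.
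\item For every $\rr$ and every $\lambda \in E^\times$, we have $\pi(\rr,\lambda) \cong \Ind\chi_{\rr,\lambda}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:ps}]
(1) A nonzero subrepresentation of $\Ind\chi$ contains a weight, hence the image of a nonzero map $M_{\rr} \to \Ind\chi$. By Proposition \ref{prop:weights}, this map is surjective. The same proposition gives the list of parameters.

(2) By (1), $\pi(\rr,\lambda)$ is nonzero. By Corollary \ref{cor:ord} and Proposition \ref{prop:univ} (2), it is a quotient of the irreducible representation $\Ind\chi_{\rr,\lambda}$.
\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}

\subsection{Admissible representations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Principal series representations are admissible by Proposition \ref{prop:univ} (1) and irreducible by Theorem \ref{thm:ps} (1). In particular, an irreducible representation is supercuspidal if and only if it is not a principal series representation.

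Let $\pi$ be irreducible and admissible, and let $\sigma_{\rr}$ be a weight contained in $\pi$. The nonzero space $\Hom_{\Gt}(M_{\rr},\pi)$ embeds in $\pi^{I_1}$ by $\Phi \mapsto \Phi(e)$, so it is finite-dimensional and contains an eigenvector for $\cT$. Thus $\pi$ has a parameter with respect to $\Kt$.

If $\pi$ is a principal series representation, then none of its parameters with respect to $\Kt$ is supersingular, by Theorem \ref{thm:ps} (1). If it is not, then all of them are supersingular, since for $\lambda \neq 0$ the module $\pi(\rr,\lambda)$ is an irreducible principal series representation.

Conjugation by $\alpha$ preserves $\Tt$ and $\ub(F)$, so $(\Ind\chi)^\alpha \cong \Ind(\chi^\alpha)$. Hence $\pi \mapsto \pi^\alpha$ permutes the principal series representations, as well as the irreducible admissible ones. The last two paragraphs therefore hold with $\Kt'$ in place of $\Kt$, which completes the proof.
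\end{proof}

\subsection{Removing the admissibility hypothesis}
The admissibility of $\pi$ was used only to produce a parameter. The next proposition, which is not needed for Theorem \ref{thm:main}, adapts the argument of \cite[Proposition 32]{BL} to $\Gt$.

\begin{prop}\label{prop:noadm}
Every smooth irreducible genuine representation $\pi$ of $\Gt$ has a parameter with respect to $\Kt$. Consequently, Theorem \ref{thm:main} holds without the assumption that $\pi$ is admissible.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:noadm}]
Choose a weight $\sigma_{\rr}$ and a nonzero map $\Phi\colon M \to \pi$, where $M = M_{\rr}$. We first show that
\begin{equation}\label{eq:inv}
M^{I_1} = E[\cT]e + E[\cT]Se.
\end{equation}
We have $\Gt = \coprod_{n \in \ZZ}\Kt t^{-n}I_1$. Let $L_n \subset M^{I_1}$ consist of the functions supported on $\Kt t^{-n}I_1$. Such a function is determined by its value at $t^{-n}$, which is fixed by $u(\OF)$ if $n \geq 0$ and by $\ub(\OF)$ if $n < 0$. So $\dim L_n \leq 1$. For $n \geq 0$, the terms of $\cU^ne$ in \eqref{eq:U} have disjoint supports, so $\cU^ne$ spans $L_n$. The identity $\ub(y)s\,u(x)t^n = \ub(y-\varpi^2x)wt^{n+1}$ shows that $S\cU^ne \in L_{-n-1}$, and this vector is nonzero because $A$ maps it to $\cU^{n+1}e$. Thus $e$ generates $M^{I_1}$ under $A$ and $S$.

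The vector $Ae$ lies in $L_0 = Ee$. Together with \eqref{eq:TU} and Lemma \ref{lem:quad}, this gives $a,c \in E$ such that
\[
(A+\epsilon)e = ae, \qquad (A+\epsilon)Se = \cT e, \qquad S^2e = cSe.
\]
Since $\cT$ commutes with $A$ and $S$, the right-hand side of \eqref{eq:inv} is stable under both operators. This proves \eqref{eq:inv}.

We have seen that $M^{I_1}$ is infinite-dimensional, while $M$ has the nonzero admissible quotient $\pi(\rr,1)$. So $M$ is reducible and $\ker\Phi \neq 0$. By \eqref{eq:inv}, the kernel contains a nonzero $I_1$-fixed vector $z = P(\cT)e + Q(\cT)Se$, with $P,Q \in E[X]$. It then also contains
\[
(A+\epsilon)z = (aP+XQ)(\cT)\,e \qquad\text{and}\qquad (A+\epsilon)Sz = \big(X(P+cQ)\big)(\cT)\,e.
\]
If both of these polynomials were zero, we would have $P = -cQ$ and $(X-ac)Q = 0$, forcing $z = 0$. As $e$ generates $M$, it follows that $\Phi\circ D(\cT) = 0$ for some nonzero $D \in E[X]$. Hence $\Phi\circ E[\cT]$ is a nonzero finite-dimensional subspace of $\Hom_{\Gt}(M,\pi)$ which is stable under $\cT$, and it contains an eigenvector.
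\end{proof}

\end{document}
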